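\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CM}{\mathscr{H}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qvar}{q\text{-}\mathrm{var}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Varadhan estimates without Malliavin calculus]
{Varadhan estimates for fractional rough differential equations
without Malliavin calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

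\begin{abstract}
We give a short proof of the Varadhan estimates of Baudoin, Ouyang and Zhang
for uniformly hypoelliptic equations driven by a fractional Brownian motion
with Hurst parameter $H>\frac14$. Malliavin calculus is replaced by a
deterministic volume estimate in finite dimension. The proof also shows that
the upper and lower bounds always agree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $H\in(\frac14,1)$, and let $B^1,\dots,B^d$ be independent fractional
Brownian motions with Hurst parameter $H$, normalized by
$\EE(B^i_t-B^i_s)^2=|t-s|^{2H}$. Let $V_1,\dots,V_d$ be vector fields on $\R^n$
which are bounded together with all their derivatives. This paper is about the
small noise equation
\begin{equation}\label{sde}
X^\eps_t=x+\eps\sum_{i=1}^d\int_0^tV_i(X^\eps_s)\,dB^i_s,
\qquad \eps\in(0,1].
\end{equation}
We solve it in the rough path sense. This gives the Young solution for
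$H>\frac12$ and the Stratonovich solution for $H=\frac12$.

H\"ormander's condition implies that $X^\eps_1$ has a smooth density $p_\eps$.
This was shown by Baudoin and Hairer \cite{BH} for $H>\frac12$. In the rough
regime, Cass and Friz \cite{CF} obtained the density, and Cass, Hairer,
Litterer and Tindel \cite{CHLT} its smoothness. To describe $p_\eps$ for small
$\eps$, let $\CM$ be the Cameron--Martin space of $B$. For $h\in\CM$, let
$\Phi_t(h)$ solve \eqref{sde} with $h$ in place of $\eps B$, and put
$\gamma_{\Phi_1(h)}=D\Phi_1(h)D\Phi_1(h)^*$. With $\inf\emptyset=\infty$, set
\[
d^2(y)=\inf_{\Phi_1(h)=y}\tfrac12\|h\|_\CM^2,\qquad
d_R^2(y)=\inf_{\Phi_1(h)=y,\ \det\gamma_{\Phi_1(h)}>0}\tfrac12\|h\|_\CM^2 .
\]

\begin{theorem}\label{th:intro}
Under the uniform H\"ormander condition (Hypothesis \ref{hyp}), for every
$y\in\R^n$,
\[
\lim_{\eps\downarrow0}\eps^2\log p_\eps(y)=-d^2(y)=-d^2_R(y).
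\]
\end{theorem}

This contains the main theorem of Baudoin, Ouyang and Zhang \cite{BOZ}. That
theorem bounds the lower limit by $-d_R^2(y)$ and the upper limit by $-d^2(y)$.
It also identifies the limit as $-d_R^2(y)$ when the positive values of
$\det\gamma_{\Phi_1(h)}$ on $\{\Phi_1(h)=y\}$ are bounded away from zero. The
limit is quoted without this proviso in the introduction of \cite{GOT}, and the
Brownian case is due to L\'eandre \cite{Le1,Le2}. Our contribution is the proof.

The argument of \cite{BOZ} integrates by parts on Wiener space. It needs moments
of the Malliavin derivatives of $X^\eps_1$, which rest on the Jacobian estimates
of Cass, Litterer and Lyons \cite{CLL}. It also needs a bound on the inverse
Malliavin matrix which is polynomial in $1/\eps$, and this rests on \cite{BOZ2}.
The later treatments known to us \cite{BO,GeOT,IN,BFO} use Malliavin calculus
too.

We need none of these tools, and no Norris-type lemma. The starting point is
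deterministic. If a small rough path is perturbed by a suitable piecewise linear
path, whose parameters are uniformly distributed in a cube of $\R^L$, then the
endpoint of the solution has a bounded density. Every rough path is small just
before time $1$, so we place the perturbation there. Thus the Jacobian of the
flow is only needed where it is bounded by a constant. The Cameron--Martin
formula then gives, for every integer $J\ge1$,
\begin{equation}\label{key-intro}
p_\eps(y)\le C\eps^{-L}\Big(J^L\,\PP(|X^\eps_1-y|\le2\eps)
+e^{-cJ^2/\eps^2}\Big),
\end{equation}
and the upper bound follows from large deviations. The lower bound comes from
local inversion in $\R^n$. The exponent $L$ is far from optimal, and the method
does not reprove the smoothness of $p_\eps$. Neither point matters for
Theorem \ref{th:intro}.

Several of the ideas come from elsewhere. The passage from brackets to a
Jacobian minor vanishing to finite order, and from there to an $L^p$ improving
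operator, is the scheme of Christ, Nagel, Stein and Wainger \cite{CNSW} for
Radon transforms. We prove directly the version that we use. Averaging over
finitely many admissible shifts is in the spirit of the stratification method
\cite{DLS}. Local inversion at a non-degenerate control goes back to Bismut
\cite{Bi} and to Ben Arous and L\'eandre \cite{BL}. Making a control
non-degenerate by inserting a small loop is a known device for Brownian motion
\cite{Le2}. For fractional Brownian motion, non-degenerate controls with a
prescribed endpoint are constructed in \cite{GOT,BFO}.

Section 2 lists the standard facts that we use. None of them involves a bracket
condition. Section 3 contains the proof.

\section{Preliminary material}

We write $|E|$ for the Lebesgue measure of a Borel set $E$, and $\|f\|_r$ for
the norm of $L^r(\R^n)$. Unless stated otherwise, $C$ and $c$ are positive
constants which depend only on $H$, the vector fields and the exponents $p,q$
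below, and which may change from line to line.

\subsection{Rough paths}

Since $H>\frac14$, we can fix $p$ and $q$ with
\[
\max(2,1/H)<p<4,\qquad 1\le q<2,\qquad q>(H+\tfrac12)^{-1},\qquad
\tfrac1p+\tfrac1q>1 .
\]
Let $\Omega_p$ be the space of geometric $p$-rough paths over $\R^d$ on $[0,1]$.
We denote by $\|\bw\|_{[a,b]}$ the homogeneous $p$-variation norm on $[a,b]$,
and set $\|\bw\|=\|\bw\|_{[0,1]}$. This norm is invariant under time reversal
and reparametrization, and $\|\bw\|_{[a,1]}\downarrow0$ as $a\uparrow1$.

Let $\mathcal C^{\qvar}$ be the space of continuous paths of finite
$q$-variation starting at $0$. It acts continuously on $\Omega_p$ by translation
\cite[Section 9.4]{FV}. We write this action as $\bw+h$. For some constant
$\kappa$,
\begin{equation}\label{translation}
\|\bw+h\|_{[a,b]}\le\kappa\big(\|\bw\|_{[a,b]}+\|h\|_{\qvar}\big).
\end{equation}

The process $B$ has a canonical lift $\bB\in\Omega_p$, the limit of the lifts of
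its piecewise linear approximations, and $\|\bB\|$ has a Gaussian tail
\cite[Theorems 15.33 and 15.42]{FV}. We write $\eps\bB$ for its dilation by
$\eps$. By self-similarity and stationarity of increments,
$\|\bB\|_{[1-\tau,1]}$ has the law of $\tau^H\|\bB\|$. Hence
\begin{equation}\label{fernique}
\PP\big(\|\eps\bB\|_{[1-\tau,1]}\ge r\big)\le
C\exp\big(-c\,r^2\eps^{-2}\tau^{-2H}\big),\qquad r>0,\ \tau\in(0,1].
\end{equation}

\subsection{The Cameron--Martin space}

The space $\CM$ embeds continuously in $\mathcal C^{\qvar}$ \cite{FV06}, and the
lift commutes almost surely with translations by $\CM$ \cite[Lemma 15.58]{FV}.
Let $B(h)$ be the centered Gaussian variable of variance $\|h\|_\CM^2$ attached
to $h\in\CM$. For Borel $A\subset\Omega_p$, the Cameron--Martin formula has the
two equivalent forms
\begin{align}
\PP(\eps\bB+h\in A)&=\EE\Big[\one_A(\eps\bB)\,
e^{B(h)/\eps-\|h\|_\CM^2/(2\eps^2)}\Big],\label{cm1}\\
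\PP(\eps\bB\in A)&=\EE\Big[\one_A(\eps\bB+h)\,
e^{-B(h)/\eps-\|h\|_\CM^2/(2\eps^2)}\Big].\label{cm2}
\end{align}
Add \eqref{cm1} for $h$ and for $-h$. Since $2e^{-1/2}\cosh\ge1$, we get
\begin{equation}\label{cm3}
\PP(\eps\bB\in A)\le\PP(\eps\bB+h\in A)+\PP(\eps\bB-h\in A)
\qquad\text{if }\|h\|_\CM\le\eps .
\end{equation}

For $\tau\in(0,1]$, let $S_\tau h$ be the path which waits until time $1-\tau$
and then runs through $h$, that is, $(S_\tau h)_t=h_{(t-1+\tau)_+/\tau}$.

\begin{lemma}\label{lem:squeeze}
For $h\in\CM$ we have $\|S_\tau h\|_\CM\le C\tau^{-H}\|h\|_\CM$, and
$S_\tau h\to h$ in $\CM$ as $\tau\uparrow1$. Every piecewise linear path
starting at $0$ belongs to $\CM$.
\end{lemma}

\begin{proof}
Let $\beta=H+\frac12$ and
$I^\beta f(t)=\Gamma(\beta)^{-1}\int_0^t(t-s)^{\beta-1}f(s)\,ds$. By \cite{DU},
$I^\beta$ is a bijection from $L^2([0,1],\R^d)$ onto $\CM$. It is an isomorphism
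by the closed graph theorem. A change of variables gives
$S_\tau I^\beta f=I^\beta f_\tau$, where
\[
f_\tau(t)=\tau^{-\beta}f\big((t-1+\tau)/\tau\big)\one_{\{t>1-\tau\}}.
\]
Now $\|f_\tau\|_{L^2}=\tau^{-H}\|f\|_{L^2}$, and $f_\tau\to f$ in $L^2$ as
$\tau\uparrow1$. This proves the first sentence. The function $t^{1-\beta}$ is
square integrable, and its image under $I^\beta$ is a nonzero multiple of $t$.
So $\CM$ contains the linear paths and their images under all $S_\tau$. These
span the piecewise linear paths.
\end{proof}

\subsection{Differential equations driven by rough paths}

For $\bw\in\Omega_p$, let $\varphi^\bw(z)$ be the value at time $1$ of the
solution of $dZ=\sum_iV_i(Z)\,d\bw^i$, $Z_0=z$. We set
$\Phi_1(\bw)=\varphi^\bw(x)$, so that $X^\eps_1=\Phi_1(\eps\bB)$. The
restriction of $\Phi_1$ to $\CM$ is differentiable, and
$\det\gamma_{\Phi_1(h)}>0$ means that $D\Phi_1(h):\CM\to\R^n$ is onto. We use
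the regularity of rough flows \cite[Chapter 11]{FV} in the following form.

\begin{proposition}\label{prop:flow}
\emph{(i)} The map $\varphi^\bw$ is a smooth diffeomorphism of $\R^n$, and does
not depend on the parametrization of $\bw$. Concatenating paths composes these
maps, and reversing time inverts them.

\emph{(ii)} Let $k:\R^N\to\mathcal C^{\qvar}$ be affine, and let $R>0$. Then
$F^\bw(z,u)=\varphi^{\bw+k(u)}(z)$ is smooth in $(z,u)$. Each of its partial
derivatives of positive order is bounded on
$\{z\in\R^n,\ |u|\le R,\ \|\bw\|\le R\}$. As $\|\bw\|\to0$, we have
$F^\bw\to F^0$ together with each partial derivative, uniformly on
$\{z\in\R^n,\ |u|\le R\}$.
\end{proposition}

In (ii), the dependence on $u$ is a case of dependence on the initial point. One
adds $u$ to the equation as a constant state variable, cuts off the coefficients
for large $|u|$, and takes as driver the Young pairing of $\bw$ with the
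finitely many paths defining $k$.

The last fact is Schilder's theorem for $\eps\bB$ \cite[Section 15.7]{FV},
transported by the continuous map $\Phi_1$.

\begin{theorem}\label{th:ldp}
The function $d^2$ is lower semicontinuous, and for every closed
$E\subset\R^n$,
\[
\limsup_{\eps\downarrow0}\eps^2\log\PP(X^\eps_1\in E)\le-\inf_Ed^2 .
\]
\end{theorem}

\section{Varadhan estimates}

Let $\mathcal A_1(l)$ be the set of words $I=(i_1,\dots,i_m)$ in the letters
$1,\dots,d$ with $1\le m\le l$. Write
$V_{[I]}=[\dots[[V_{i_1},V_{i_2}],V_{i_3}],\dots,V_{i_m}]$. From now on we make
the assumption of \cite{BOZ}. The case $l=1$ is uniform ellipticity.

\begin{hypothesis}\label{hyp}
There are $l\ge1$ and $\lambda>0$ such that
\[
\sum_{I\in\mathcal A_1(l)}\langle V_{[I]}(z),\xi\rangle^2\ge\lambda|\xi|^2
\qquad\text{for all }z,\xi\in\R^n .
\]
\end{hypothesis}

To make the proof independent of the smoothness of the density, we define
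\begin{equation}\label{version}
p_\eps(y)=\limsup_{r\downarrow0}
\frac{\PP(|X^\eps_1-y|\le r)}{|\{z:|z-y|\le r\}|}.
\end{equation}
We shall see that the law of $X^\eps_1$ is absolutely continuous, so this is a
version of its density. It agrees at every point with the continuous version
used in \cite{BOZ}. Theorem \ref{th:intro} splits into three statements.

\begin{theorem}\label{th:main}
For every $y\in\R^n$,
\begin{align}
\liminf_{\eps\downarrow0}\eps^2\log p_\eps(y)&\ge-d_R^2(y),\label{claim1}\\
\limsup_{\eps\downarrow0}\eps^2\log p_\eps(y)&\le-d^2(y),\label{claim2}\\
d_R^2(y)&=d^2(y).\label{claim3}
\end{align}
\end{theorem}

Most of the work goes into \eqref{key-intro}. We first build the perturbations,
then prove the deterministic volume estimate, and then transfer it to
$X^\eps_1$.

\subsection{A family of piecewise linear controls}

Write $e^{tV}$ for the flow of a vector field $V$, and $\be_1,\dots,\be_d$ for
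the canonical basis of $\R^d$. For a word $I=(i_1,\dots,i_m)$ and
$s=(s_2,\dots,s_m)\in\R^{m-1}$, put
\[
g=e^{s_mV_{i_m}}\circ\dots\circ e^{s_2V_{i_2}},\qquad W_I^s=g_*V_{i_1},
\]
where $g$ is the identity if $m=1$. Since
$\frac{d}{dt}(e^{tV})_*W|_{t=0}=[W,V]$, induction on $m$ gives
\begin{equation}\label{bracket}
\partial_{s_2}\cdots\partial_{s_m}W_I^s\big|_{s=0}=V_{[I]}.
\end{equation}
Moreover, $e^{tW_I^s}=g\circ e^{tV_{i_1}}\circ g^{-1}$ is the map $\varphi$
associated with the piecewise linear path whose successive increments are
\begin{equation}\label{increments}
-s_m\be_{i_m},\ \dots,\ -s_2\be_{i_2},\quad t\be_{i_1},\quad
s_2\be_{i_2},\ \dots,\ s_m\be_{i_m}.
\end{equation}

Give each $I\in\mathcal A_1(l)$ its own parameters $(s_I,t_I)$, and collect them
all in a vector $u=(s,t)\in\R^N$. Order the words in any way. Let $k(u)$ be the
path on $[0,1]$ which makes the increments \eqref{increments} for one word after
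another, spending the same time on each increment. Then $k(u)$ is linear in $u$.
Set
\[
F^\bw(z,u)=\varphi^{\bw+k(u)}(z).
\]

\begin{lemma}\label{lem:type}
We have $F^0(z,(s,0))=z$ for all $z$ and $s$. Moreover, there is $c_0>0$ with
the following property. For each $z\in\R^n$ there are an $n\times n$ minor
$\Delta(u)$ of $\partial_uF^0(z,u)$ and a multi-index $\alpha\in\{0,1\}^N$,
involving only the variables $s$, such that
$|\partial^\alpha\Delta(0)|\ge2c_0$.
\end{lemma}

\begin{proof}
The map $F^0(\cdot,u)$ is the composition of the flows $\exp(t_IW_I^{s_I})$. At
$t=0$ each of them is the identity, so
\[
F^0(z,(s,0))=z,\qquad \partial_{t_I}F^0(z,(s,0))=W_I^{s_I}(z).
\]
Let $A$ be the matrix with columns $V_{[I]}(z)$, $I\in\mathcal A_1(l)$.
Hypothesis \ref{hyp} gives $\det AA^*\ge\lambda^n$. By the Cauchy--Binet
formula, there are distinct words $I_1,\dots,I_n$ with
\[
\big|\det\big(V_{[I_1]}(z),\dots,V_{[I_n]}(z)\big)\big|\ge2c_0,
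\]
where $c_0>0$ does not depend on $z$. Let $\Delta$ be the minor for the
variables $t_{I_1},\dots,t_{I_n}$. At $t=0$, its $j$th column depends only on
$s_{I_j}$. Differentiate once in every coordinate of $s_{I_1},\dots,s_{I_n}$,
and use \eqref{bracket}.
\end{proof}

\subsection{The deterministic estimate}

The goal of this subsection is the following bound.

\begin{proposition}\label{prop:volume}
There are $L\ge1$, $\rho>0$ and a linear map $K:\R^L\to\CM$ such that
\[
\big|\{v\in[-\rho,\rho]^L:\varphi^{\bw+K(v)}(z)\in E\}\big|\le C|E|
\]
for all $z\in\R^n$, all Borel $E\subset\R^n$ and all $\bw\in\Omega_p$ with
$\|\bw\|\le\rho$.
\end{proposition}

One copy of $k$ will give this with a small power of $|E|$, and finitely many
copies in a row will give the power $1$. We start with a calculus lemma.

\begin{lemma}\label{lem:calculus}
Let $Q=[-\rho,\rho]^N$ with $\rho\le\frac12$. Let $f:Q\to\R^m$ be a smooth map
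whose first and second derivatives are bounded by $\Lambda$. Suppose that an
$m\times m$ minor $\Delta$ of $\partial f$ satisfies
$|\{|\Delta|<\eta\}|\le\Lambda\eta^\theta$ for some $\theta>0$ and all $\eta>0$.
Then, for all Borel $E\subset\R^m$,
\[
|f^{-1}(E)|\le C|E|^{\theta/(\theta+m+1)},\qquad C=C(\Lambda,N).
\]
\end{lemma}

\begin{proof}
In this proof the constants depend only on $\Lambda$ and $N$. It suffices to
show that
\begin{equation}\label{chop}
\big|f^{-1}(E)\cap\{|\Delta|\ge\eta\}\big|\le C\eta^{-m-1}|E|,
\qquad 0<\eta\le1 .
\end{equation}
Indeed, we then take $\eta=|E|^{1/(\theta+m+1)}$ if $0<|E|\le1$, and let
$\eta\to0$ if $|E|=0$. The case $|E|>1$ is trivial.

By Fubini's theorem we may freeze the variables which are not differentiated in
$\Delta$, and so assume $N=m$. Cut $Q$ into at most $C\eta^{-m}$ cubes of side
at most $c\eta$. Suppose that one of them contains a point $u_0$ with
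$|\Delta(u_0)|\ge\eta$. By Cramer's rule, $\eta\|\partial f(u_0)^{-1}\|$ is
bounded in terms of $\Lambda$ and $m$. So, if $c$ was chosen small enough,
\[
\|\partial f(u_0)^{-1}\partial f(u)-\mathrm{Id}\|\le\tfrac12
\]
on that cube. Hence $f$ is injective there, and $|\Delta|\ge2^{-m}\eta$. By a
change of variables, the cube meets $f^{-1}(E)$ in measure at most
$2^m|E|/\eta$. Summing over the cubes gives \eqref{chop}.
\end{proof}

\begin{lemma}\label{lem:onestep}
There are $\rho\in(0,\frac12]$ and an integer $M\ge2$ such that, with
$Q=[-\rho,\rho]^N$,
\[
\int_Qf\big(\varphi^{\bw+k(u)}(z)\big)\,du\le C\|f\|_M,\qquad
\int_Qf\big((\varphi^{\bw+k(u)})^{-1}(z)\big)\,du\le C\|f\|_M
\]
for all $z\in\R^n$, all Borel $f\ge0$ and all $\bw$ with $\|\bw\|\le\rho$.
\end{lemma}

\begin{proof}
Given $z$, take $\Delta$ and $\alpha$ from Lemma \ref{lem:type}, and let
$\Delta^\bw(u)$ be the corresponding minor of $\partial_uF^\bw(z,u)$. There are
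finitely many possible minors and multi-indices. By
Proposition \ref{prop:flow}(ii), we can therefore choose $\rho$, independent of
$z$, so that
\[
|\partial^\alpha\Delta^\bw(u)|\ge c_0\qquad\text{for }u\in Q,\ \|\bw\|\le\rho .
\]
In particular, $|\{u\in Q:|\partial^\alpha\Delta^\bw|<\eta\}|\le\eta/c_0$ for
all $\eta>0$.

With $m=1$ and $E=(-\eta,\eta)$, Lemma \ref{lem:calculus} says that a power
bound on the sublevel sets of a partial derivative gives a power bound on those
of the function. Use this to remove the derivatives in $\partial^\alpha$ one at
a time. After at most $N$ steps we have a power bound on
$|\{|\Delta^\bw|<\eta\}|$. One more application, with $m=n$, gives
\[
|\{u\in Q:F^\bw(z,u)\in E\}|\le C|E|^\theta .
\]
Here $C$ and $\theta>0$ can be taken independent of $z$ and $\bw$, because the
bounds on the derivatives of $F^\bw$ are uniform. If $M\theta>1$ and
$\|f\|_M=1$, then $|\{f>r\}|\le r^{-M}$, and so
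\[
\int_Qf(F^\bw(z,u))\,du\le1+C\int_1^\infty r^{-M\theta}\,dr\le C .
\]
The first inequality follows by homogeneity.

The inverse of $\varphi^{\bw+k(u)}$ is obtained by reversing $\bw$ and $k(u)$ in
time. The reversal of $\bw$ has the same norm. By \eqref{increments}, the
reversal of $k(s,t)$ has the increments of $\tilde k(s,-t)$, where $\tilde k$ is
built with the words in the opposite order. The order was arbitrary and $Q$ is
invariant under $t\mapsto-t$, so the same proof gives the second inequality. We
take $\rho$ small enough and $M$ large enough for both.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:volume}]
For $\|\bw\|\le\rho$, let
\[
P_\bw f(z)=\int_Qf\big(\varphi^{\bw+k(u)}(z)\big)\,du .
\]
The first inequality of Lemma \ref{lem:onestep} says that
$\sup_z|P_\bw f(z)|\le C\|f\|_M$. Next let $f,g\ge0$, and substitute
$y=\varphi^{\bw+k(u)}(z)$. The Jacobian of the inverse map is bounded, by
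Proposition \ref{prop:flow}. So the second inequality gives
\[
\int g\,P_\bw f\,dz\le
C\int f(y)\int_Qg\big((\varphi^{\bw+k(u)})^{-1}(y)\big)\,du\,dy
\le C\|f\|_1\|g\|_M .
\]
By duality, $\|P_\bw f\|_{M/(M-1)}\le C\|f\|_1$. The Riesz--Thorin theorem now
yields
\begin{equation}\label{improving}
\|P_\bw f\|_{M/(j-1)}\le C\|f\|_{M/j},\qquad j=1,\dots,M,
\end{equation}
where for $j=1$ the left side is the supremum over all $z$.

Let $L=MN$. For $v=(u^1,\dots,u^M)\in\R^L$, let $K(v)$ be the concatenation of
$k(u^1),\dots,k(u^M)$, the $j$th path being run on $[\frac{j-1}M,\frac jM]$. It
lies in $\CM$ by Lemma \ref{lem:squeeze}. Let $\bw_j$ be the restriction of
$\bw$ to the same interval, rescaled in time to $[0,1]$. Then
$\|\bw_j\|\le\rho$, and
\[
\varphi^{\bw+K(v)}=\varphi^{\bw_M+k(u^M)}\circ\dots\circ\varphi^{\bw_1+k(u^1)}.
\]
So the measure to be estimated is $P_{\bw_1}\cdots P_{\bw_M}\one_E(z)$. Applying
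\eqref{improving} with index $j$ to $P_{\bw_j}$, we bound it by
$C\|\one_E\|_1=C|E|$.
\end{proof}

\subsection{From probabilities to densities}

\begin{proposition}\label{prop:key}
For all $\eps\in(0,1]$, all integers $J\ge1$ and all Borel $E\subset\R^n$,
\[
\PP(X^\eps_1\in E)\le C\eps^{-L}|E|
\Big(J^L\,\PP\big(\dist(X^\eps_1,E)\le\eps\big)+e^{-cJ^2/\eps^2}\Big).
\]
In particular, $X^\eps_1$ has a bounded density, and \eqref{key-intro} holds.
\end{proposition}

\begin{proof}
Put $\tau_j=j^{-1/H}$ and $\|\bw\|_{(j)}=\|\bw\|_{[1-\tau_j,1]}$. Since
$\|\bw\|_{(j)}\downarrow0$, the set $\{\bw:\Phi_1(\bw)\in E\}$ is the union of
\begin{align*}
A_J&=\{\bw:\Phi_1(\bw)\in E,\ \|\bw\|_{(J)}\le\rho\},\\
A_j&=\{\bw:\Phi_1(\bw)\in E,\ \|\bw\|_{(j)}\le\rho<\|\bw\|_{(j-1)}\},
\qquad j>J.
\end{align*}
Let $a\in(0,\rho/2]$ be a small constant, independent of $\eps$, $j$, $J$ and
$E$. For $j\ge J$, set
\begin{gather*}
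h_j(v)=S_{\tau_j}K(v),\qquad U_j=[-a\eps/j,\,a\eps/j]^L,\\
\Sigma_j(\bw)=\{v\in U_j:\bw+h_j(v)\in A_j\}.
\end{gather*}

\smallskip\noindent\emph{Step 1: averaging.}
For $v\in U_j$, Lemma \ref{lem:squeeze} gives
$\|h_j(v)\|_\CM\le Cj|v|\le\eps$ if $a$ is small. Average \eqref{cm3}, with
$h=h_j(v)$, over the symmetric cube $U_j$. By Fubini's theorem,
\begin{equation}\label{average}
\PP(\eps\bB\in A_j)\le\frac2{|U_j|}\,\EE\,|\Sigma_j(\eps\bB)| .
\end{equation}

\smallskip\noindent\emph{Step 2: pathwise bounds.}
We claim that if $\Sigma_j(\bw)$ is not empty, then
\begin{itemize}
\item[(a)] $|\Sigma_j(\bw)|\le C|E|$;
\item[(b)] $\dist(\Phi_1(\bw),E)\le\eps$;
\item[(c)] $\|\bw\|_{(j-1)}\ge\rho/(2\kappa)$, provided $j>J$.
\end{itemize}
Pick $v_0\in\Sigma_j(\bw)$, and let $\bw'=\bw+h_j(v_0)\in A_j$. Let $z$ be the
position at time $1-\tau_j$ of the solution driven by $\bw'$ from $x$. Let
$\tilde\bw$ be the restriction of $\bw'$ to $[1-\tau_j,1]$, rescaled in time to
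$[0,1]$, so that $\|\tilde\bw\|\le\rho$. The paths $h_j(v)$ vanish up to time
$1-\tau_j$. Hence
\begin{equation}\label{split}
\Phi_1(\bw+h_j(v))=\varphi^{\tilde\bw+K(v-v_0)}(z).
\end{equation}
Since $U_j-v_0\subset[-\rho,\rho]^L$, Proposition \ref{prop:volume} gives (a).
Comparing $v=0$ with $v=v_0$ in \eqref{split} and using
Proposition \ref{prop:flow}(ii), we get
$|\Phi_1(\bw)-\Phi_1(\bw')|\le Ca\eps$. This gives (b) if $a$ is small. Finally,
for $j>J$, \eqref{translation} gives
\[
\rho<\|\bw'\|_{(j-1)}\le\kappa\big(\|\bw\|_{(j-1)}+\|K(v_0)\|_{\qvar}\big)
\le\kappa\|\bw\|_{(j-1)}+Ca,
\]
and (c) follows if $a$ is small. We now fix $a$.

\smallskip\noindent\emph{Step 3: summation.}
By \eqref{average}, (a) and (b),
\[
\PP(\eps\bB\in A_J)\le C(J/\eps)^L|E|\,\PP\big(\dist(X^\eps_1,E)\le\eps\big).
\]
For $j>J$, we use \eqref{average}, (a), (c) and \eqref{fernique} to get
\[
\PP(\eps\bB\in A_j)\le C(j/\eps)^L|E|\,e^{-2c(j-1)^2/\eps^2}
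\le C\eps^{-L}|E|\,e^{-cJ^2/\eps^2}\,j^Le^{-c(j-1)^2}.
\]
Summing over $j$ proves the estimate. Taking for $E$ a ball which shrinks to
$y$ gives \eqref{key-intro}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Fix $y\in\R^n$.

\medskip\noindent{\bf Proof of \eqref{claim1}.}
We may assume $d_R^2(y)<\infty$. Take any $h\in\CM$ such that $\Phi_1(h)=y$ and
$D\Phi_1(h)$ is onto. Choose $f_1,\dots,f_n\in\CM$ which $D\Phi_1(h)$ maps to
the canonical basis of $\R^n$. For $u\in\R^n$, set
\[
h^u=h+\sum_{i=1}^nu_if_i,\qquad G_\bw(u)=\Phi_1(\bw+h^u).
\]
Then $G_0(0)=y$ and $\partial G_0(0)=\mathrm{Id}$. By
Proposition \ref{prop:flow}(ii), for every sufficiently small $r\in(0,1]$ there
is $\delta>0$ such that $\|\bw\|\le\delta$ implies
\[
|G_\bw(0)-y|\le\tfrac r4,\qquad
\sup_{|u|\le r}\|\partial G_\bw(u)-\mathrm{Id}\|\le\tfrac12 .
\]
Let $U=\{|u|\le r\}$, and let $E$ be a ball centered at $y$ of radius at most
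$r/4$. For such $\bw$ and each $z\in E$, the map $u\mapsto u-G_\bw(u)+z$ is a
contraction of $U$ into itself. Thus $E\subset G_\bw(U)$. Since $G_\bw$ is
$2$-Lipschitz on $U$,
\begin{equation}\label{preimage}
|\{u\in U:G_\bw(u)\in E\}|\ge2^{-n}|E|\qquad\text{if }\|\bw\|\le\delta .
\end{equation}

The event
\[
\Gamma_\eps=\Big\{\|\eps\bB\|\le\delta,\quad
|B(h)|+\sum_i|B(f_i)|\le r/\eps\Big\}
\]
has probability tending to $1$ as $\eps\downarrow0$. Let
$m_r=r+\frac12\sup_{u\in U}\|h^u\|_\CM^2$. For each $u\in U$, \eqref{cm2} gives
\[
\PP(X^\eps_1\in E)\ge e^{-m_r/\eps^2}\,
\EE\big[\one_{\Gamma_\eps}\one_E(G_{\eps\bB}(u))\big].
\]
Average over $u\in U$, use \eqref{preimage}, and let $E$ shrink to $y$. We
obtain
\[
p_\eps(y)\ge2^{-n}|U|^{-1}\,\PP(\Gamma_\eps)\,e^{-m_r/\eps^2}.
\]
So the lower limit in \eqref{claim1} is at least $-m_r$. Let $r\downarrow0$, and
then optimize over $h$. \hfill$\Box$

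\medskip\noindent{\bf Proof of \eqref{claim2}.}
By \eqref{key-intro} and Theorem \ref{th:ldp}, for all $r>0$ and $J\ge1$,
\[
\limsup_{\eps\downarrow0}\eps^2\log p_\eps(y)\le
-\min\Big(\inf_{|z-y|\le r}d^2(z),\ cJ^2\Big).
\]
Let $J\to\infty$ and $r\downarrow0$, and use the lower semicontinuity of $d^2$.
\hfill$\Box$

\medskip\noindent{\bf Proof of \eqref{claim3}.}
Clearly $d^2\le d_R^2$. Conversely, let $h\in\CM$ satisfy $\Phi_1(h)=y$, and fix
$\tau\in(0,1)$. For $u\in\R^N$, let $\ell(u)$ be the path which runs through
$k(u)$ during $[0,1-\tau]$ and then stays constant. By Lemma \ref{lem:squeeze},
$\ell$ is a linear map from $\R^N$ to $\CM$. By Proposition \ref{prop:flow}(i),
\begin{equation}\label{loop}
\Phi_1(\ell(u)+S_\tau h)=\varphi^h\big(F^0(x,u)\big).
\end{equation}

Take the minor $\Delta$ of Lemma \ref{lem:type} at $z=x$. The function
$s\mapsto\Delta(s,0)$ does not vanish identically near $0$. So there are points
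$u=(s,0)$, arbitrarily close to $0$, at which $F^0(x,u)=x$ and
$\partial_uF^0(x,u)$ is onto. At such a point the right side of \eqref{loop}
equals $y$. Its derivative in $u$ is onto, because $\varphi^h$ is a
diffeomorphism. Hence $D\Phi_1$ is onto at $\ell(u)+S_\tau h$, and
\[
d_R^2(y)\le\tfrac12\|\ell(u)+S_\tau h\|_\CM^2 .
\]
Let $u\to0$ along these points, and then let $\tau\uparrow1$.
Lemma \ref{lem:squeeze} gives $d_R^2(y)\le\frac12\|h\|_\CM^2$. Taking the
infimum over $h$ finishes the proof. \hfill$\Box$

\end{document}
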